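\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Hitchin spheres and symplectomorphisms of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a diffeomorphism of $\T^{8k}$ supported in a disc cannot be isotoped to preserve the standard symplectic form if its homotopy sphere has nonzero $\hat a$-genus. This proves the main theorem of a paper of Hajduk and Tralle, whose argument depends on an obstruction that always vanishes. The proof cuts a mod $2$ index into two equal halves.
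\end{abstract}

\maketitle

\section{Introduction}

Benson and Gordon \cite{BG} asked whether an exotic torus can be K\"ahler, and Hajduk and Tralle \cite{HT} took up the symplectic version of the question. Their candidates come from a diffeomorphism $f$ of $\T^{2n}=\R^{2n}/\Z^{2n}$ supported in an embedded disc. Transplanted to $S^{2n}$, it is the gluing map of a homotopy sphere $\Sigma_f$ of dimension $2n+1$, and the mapping torus of $f$ is $\T^{2n+1}\#\Sigma_f$. A symplectomorphism isotopic to $f$ would make $(\T^{2n+1}\#\Sigma_f)\times S^1$ a symplectic manifold. This leads to the following problem.

\begin{problem}
Which diffeomorphisms supported in a disc are isotopic to symplectomorphisms of the standard form $\omega_0$?
\end{problem}

Throughout, $m=8k$ with $k>0$. To a diffeomorphism $f$ of $\T^m$ homotopic to the identity we attach indices $\mu_N(f)\in\Z_2$, where $N$ is a large even integer. We write $\mu(f)=0$ if they vanish for all large even $N$. This condition depends only on the isotopy class of $f$.

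\begin{theorem}\label{t1}
If a symplectomorphism $f$ of $(\T^{8k},\omega_0)$ is homotopic to the identity, then $\mu(f)=0$.
\end{theorem}

The index detects the $\hat a$-genus, or Hitchin invariant, $\hat a(\Sigma_f)\in KO^{-8k-1}(pt)=\Z_2$.

\begin{theorem}\label{t2}
If $f$ is supported in a disc and $\mu(f)=0$, then $\hat a(\Sigma_f)=0$.
\end{theorem}

Together these give the main statement of \cite{HT}.

\begin{theorem}\label{t3}
For every $k>0$, some diffeomorphism $f$ of $\T^{8k}$ supported in a disc is not isotopic to any symplectomorphism of $(\T^{8k},\omega_0)$. This holds whenever $\hat a(\Sigma_f)\ne0$.
\end{theorem}

Here is the idea. The index counts, in $KO$-theory, the solutions of
\begin{equation}\label{main}
(1-s)x+(1+s)G(x)=0,\qquad -1\le s\le1,
\end{equation}
as $G$ runs through a family of diffeomorphisms of $\R^m$ built from $f$. If $G$ is symplectic, the middle equation $G(x)=-x$ is variational, and Hodge theory lets us cut the count at $s=0$. Inverting $G$ exchanges the two halves. They are therefore equal, and their sum is zero mod $2$.

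The argument in \cite{HT}, summarized again in \cite{HT2}, uses instead the class $[df]\in\pi_{8k}SO(8k)$ of the derivative, and asserts that $[df]=0$ implies $\hat a(\Sigma_f)=0$. However, Burghelea and Lashof \cite{BL} showed that $[df]$ is always zero; see the introduction of \cite{CSS}. So the mapping torus of any $f$ with $\hat a(\Sigma_f)\neq0$ is a counterexample to Theorem 2 and Lemma 5 of \cite{HT}. Moreover, $f$ preserves the homotopy class of the standard complex structure, so that class gives no obstruction. We know of no other proof of Theorem \ref{t3} in the literature, and we use no result of \cite{HT}.

The closest work in method is that of Abouzaid, \'Alvarez-Gavela, Courte and Kragh \cite{AACK,AG}. They constrain the smooth structure of a nearby Lagrangian through the fibrewise gradient of a generating function. Their results do not apply directly here, since the graph of $f$ is a standard torus. Our generating function is a form of Chaperon's broken geodesics \cite{Ch}, and the operators and their localization are Witten's \cite{Wi}. The principle that cohomology computes the index of a de Rham family is familiar from \cite{DWW}, and Lemma \ref{index} adapts an argument of Atiyah \cite{At}. We quote only classical facts about $KO$-theory, Fredholm operators and homotopy spheres. No unstable homotopy groups, holomorphic curves or algebraic $K$-theory are needed.

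Section 2 constructs the index, and Section 3, the only place where $\omega_0$ is used, proves Theorem \ref{t1}. Section 4 relates the index to the $\hat a$-genus. Theorems \ref{t2} and \ref{t3} are deduced in Section 5.

\section{Preparations for the proof of Theorem 1}

\subsection{Witten operators}
Let $W$ be a Euclidean space whose dimension is divisible by $8$ and exceeds $m+1$. Put $\br x=(1+|x|^2)^{1/2}$. The map $x\mapsto x/\br x$ identifies $W$ with the interior of the closed unit ball $\overline W$. A \emph{family} over a compact metric space $B$ consists of smooth maps $F_b\colon W\to W$, $b\in B$, such that
\begin{itemize}
\item[(A)] $dF_b(x)$ is continuous and bounded on $B\times W$;
\item[(B)] $F_b(x)/\br x$ extends to a continuous map $\overline F\colon B\times\overline W\to W$ with no zeros on $B\times\partial\overline W$.
\end{itemize}

Let $e_j$ be exterior multiplication by $dx_j$. The operators $c_j=e_j-e_j^*$ and $\hat c_j=e_j+e_j^*$ anticommute pairwise, with $c_j^2=-1$ and $\hat c_j^2=1$. Write $\hat c(w)=\sum w_j\hat c_j$. A member $F$ of a family defines a symmetric operator on real differential forms,
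\[
D_F=\sum c_j\partial_j+\hat c(F),\qquad
D_F^2=-\sum\partial_j^2+|F|^2+\sum c_j\hat c(\partial_jF).
\]
Let $H$ be the completion of the compactly supported forms in the norm given by $\|u\|_H^2=\|\nabla u\|^2+\|\br xu\|^2$. It embeds compactly in $L^2$. By (B), the operator $D_{F_b}\colon H\to L^2$ is bounded and norm continuous in $b$. The formula for $D_F^2$ gives
\begin{equation}\label{est}
\|u\|_H\le C(\|D_Fu\|+\|u\|).
\end{equation}
An $L^2$ solution of $D_Fu=0$ is smooth, and it lies in $H$, as one sees by applying \eqref{est} to cutoffs of $u$. Hence $D_F$ is Fredholm, and its cokernel is identified with its kernel. Let $D_F^+$ be its restriction to even forms, with values in odd forms.

\begin{lemma}\label{lin}
\textup{(i)} For $U\in SO(W)$ and $R\in O(W)$, the operators $D_{UF}$ and $D_{RFR^{-1}}$ are conjugate to $D_F$ by parity preserving isometries independent of $F$.

\textup{(ii)} If $A$ is linear and invertible, then $\ker D_A$ is a line. It is even if $\det A>0$.
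\end{lemma}

\begin{proof}
For $R$, pull back forms. If $U$ is the reflection along a unit vector $w$, then $\hat c(w)D_F\hat c(w)=-D_{UF}$. Composing reflections proves (i). With the polar decomposition, it also reduces (ii) to a diagonal $A$ with entries $a_j>0$. In that case
\[
D_A^2=\sum(-\partial_j^2+a_j^2x_j^2-a_j)+2\sum a_je_je_j^*,
\]
and the kernel is spanned by the function $\exp(-\sum a_jx_j^2/2)$.
\end{proof}

\subsection{Variational and simple maps}
Call $F$ \emph{variational} if $F=\nabla(Q+h)$, where $Q$ is a quadratic polynomial with invertible Hessian and $h$ is smooth and periodic under a lattice of full rank. Call $F$ \emph{simple} if it has exactly one zero and $dF$ is invertible there.

\begin{lemma}\label{var}
If $F$ is variational, then $\ker D_F$ is a line.
\end{lemma}

\begin{proof}
Put $S=Q+h$ and $d_S=e^{-S}de^S$, so that $D_F=d_S+d_S^*$. Since $d_S^2=0$, we have $\|D_Fu\|^2=\|d_Su\|^2+\|d_S^*u\|^2$ on $H$. Thus $\ker D_F$ consists of the $d_S$-closed $L^2$ forms orthogonal to $d_SC_c^\infty$, and
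\[
\ker D_F\cong\{u\in L^2: d_Su=0\}\big/\,\overline{d_SC_c^\infty}.
\]
As $h$ is bounded, multiplication by $e^h$ identifies this quotient with the one for $Q$. After a translation $\nabla Q$ is linear, so Lemma \ref{lin} applies.
\end{proof}

\begin{lemma}\label{loc}
If all members of a family are simple, then $\dim\ker D_{\lambda F_b}\le1$ for all $b$ once $\lambda$ is large enough.
\end{lemma}

\begin{proof}
The zero $z_b$ of $F_b$ is continuous in $b$. By (A), (B) and compactness, $|F_b(z_b+x)|\ge c|x|$ for some $c>0$ independent of $b$. An affine change of variable turns $D_{\lambda F_b}$ into $\sqrt\lambda\,D_K$, where
\[
K(x)=\sqrt\lambda\,F_b(z_b+x/\sqrt\lambda).
\]
We have $|K(x)|\ge c|x|$, and $dK$ is uniformly bounded. So \eqref{est} holds for all these $K$ with one constant.

Suppose the lemma fails along $\lambda_i\to\infty$ and $b_i\to b$, and choose orthonormal pairs in $\ker D_{K_i}$. They are bounded in $H$, so a subsequence converges in $L^2$. The maps $K_i$ converge locally uniformly to $A=dF_b(z_b)$. The limit is thus an orthonormal pair in $\ker D_A$, contrary to Lemma \ref{lin}.
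\end{proof}

\subsection{A mod 2 index}
Let $\mathcal F$ be the space of Fredholm operators $H^{\rm even}\to L^{2,\rm odd}$ of index $1$, and let $\mathcal E\subset\mathcal F$ consist of the surjective ones. By the real Atiyah--J\"anich theorem \cite{AS}, the family index gives $\pi_{m+1}\mathcal F\cong\widetilde{KO}(S^{8k+1})=\Z_2$. Taking kernels fibres $\mathcal E$ over the projective space of $H^{\rm even}$. The fibre is the general linear group of Hilbert space, which is contractible \cite{Ku}. So $\mathcal E$ is connected, $\pi_i\mathcal E=0$ for $i\ge2$, and
\begin{equation}\label{rel}
\pi_{m+1}(\mathcal F,\mathcal E)\cong\pi_{m+1}\mathcal F\cong\Z_2.
\end{equation}

Call a family $F$ over an $(m+1)$-dimensional box $B$ \emph{good} if the operators $D^+_{F_b}$ have index $1$ and, on each closed facet, the maps $F_b$ are either all simple or all variational. For large $\lambda$, Lemmas \ref{var} and \ref{loc} show that $b\mapsto D^+_{\lambda F_b}$ maps $(B,\partial B)$ to $(\mathcal F,\mathcal E)$. Let $\mu(F)\in\Z_2$ be its class. Base points and orientations play no role, since the group has two elements. From the definition and Lemma \ref{lin}(i) we have:
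\begin{itemize}
\item[(a)] $\mu$ is invariant under homotopies of good families in which each facet keeps its type;
\item[(b)] $\mu$ is unchanged if the box is reflected, or if every $F_b$ is replaced by $-RF_bR^{-1}$ for a fixed $R\in O(W)$;
\item[(c)] if $B$ is cut into two boxes over which $F$ is good, then $\mu(F)$ is the sum of their invariants.
\end{itemize}

\subsection{Broken paths}
Let $\mathcal D$ be the group of diffeomorphisms of $\R^m$ commuting with integer translations, with the $C^\infty$ topology. Put $I=[0,1]$. A \emph{cube of paths} in a subgroup $\mathcal G\subset\mathcal D$ is a continuous map $(b,t)\mapsto\gamma_b(t)$ from $I^m\times I$ to $\mathcal G$ which equals $\id$ when $t=0$, when $b_1=0$, and on $\partial I^m\times\{1\}$. Its \emph{endpoint map} $G_b=\gamma_b(1)$ represents an element of $\pi_m\mathcal G$. Every $G\colon(I^m,\partial I^m)\to(\mathcal G,\id)$ is the endpoint map of the cube
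\begin{equation}\label{std}
\gamma_b(t)=G_{(tb_1,b_2,\dots,b_m)}.
\end{equation}

\begin{lemma}\label{paths}
Two cubes of paths in $\mathcal G$ whose endpoint maps represent the same element of $\pi_m\mathcal G$ are homotopic through cubes of paths in $\mathcal G$.
\end{lemma}

\begin{proof}
It suffices to deform any cube to the form \eqref{std}. Fix $b_2,\dots,b_m$ and view $\gamma$ as a map on the $(b_1,t)$-square, equal to $\id$ on the bottom and left edges. The path $\gamma_b$ is its restriction to the segment from $(b_1,0)$ to $(b_1,1)$. Slide the initial point of this segment along those two edges to $(0,1)$.
\end{proof}

Let $\gamma$ be a cube of paths in $\mathcal D$. Take an even $N$ so large that the steps
\[
\varphi_j=\gamma_b(j/N)\,\gamma_b((j-1)/N)^{-1},\qquad j=1,\dots,N,
\]
satisfy $\|d\varphi_j-1\|<1$ for all $b$. The midpoint map $x\mapsto(x+\varphi_j(x))/2$ then belongs to $\mathcal D$. Hence there is a unique periodic map $v_j\colon\R^m\to\R^m$ with
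\[
\varphi_j(z-v_j(z))=z+v_j(z),
\]
and $\id\pm v_j$ are diffeomorphisms. Inverting $\varphi_j$ changes the sign of $v_j$.

Let $W=(\R^m)^N$, with its standard complex structure $J$. For $z=(z_1,\dots,z_N)$ put $v(z)=(v_j(z_j))_j$ and $x^\pm=z\pm v(z)$. For $s\in[-1,1]$ define
\[
E_{b,s}(z)=\bigl(x_1^+-x_2^-,\ \dots,\ x_{N-1}^+-x_N^-,\ (1+s)x_N^++(1-s)x_1^-\bigr).
\]
The shift $Pz=(z_2,\dots,z_N,-z_1)$ is unitary and $P^N=-1$. Since $N$ is even, both $1-P$ and $1+P$ are invertible. Set
\[
F^\gamma_{b,s}=J(1+P)^{-1}E_{b,s}.
\]

In the coordinates $x_j^-$ on $W$, the first $N-1$ equations of $E_{b,s}=0$ read $x_{j+1}^-=\varphi_j(x_j^-)$. Eliminating them leaves equation \eqref{main} for $G=G_b$ and $x=x_1^-$. The elimination preserves transversality, with or without the parameters $(b,s)$. If $s=\pm1$ or $b\in\partial I^m$, the left side of \eqref{main} is $2x$ or $2G_b(x)$, so $F^\gamma_{b,s}$ is simple.

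The map $F^\gamma_{b,s}$ is the sum of a periodic map and a complex linear map $L_s$. The same elimination with $v=0$ shows that $L_s$ is invertible, so (A) and (B) hold. The periodic part changes the operator by a compact one, and $\det L_s>0$, so the index is $1$ by Lemma \ref{lin}. Thus $F^\gamma$ is a good family over $I^m\times[-1,1]$. Put $\mu_N(\gamma)=\mu(F^\gamma)$. By (a), homotopic cubes have the same $\mu_N$ for all large even $N$.

\subsection{The indices $\mu_N(f)$}
Let $f$ be a diffeomorphism of $\T^m$ homotopic to the identity. Choose a lift $\tilde f\in\mathcal D$ and put
\[
g_b(x)=\tilde f(x+b)-b.
\]
This depends only on $b$ mod $\Z^m$. For any map $g\colon\T^m\to\mathcal D$ let $(\delta_jg)_b=g_b\,g_{b'}^{-1}$, where $b'$ is $b$ with its $j$-th coordinate replaced by $0$. Then $\delta_jg$ equals $\id$ on the subtorus $b_j=0$, and on each subtorus $b_i=0$ on which $g$ does. Hence
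\[
G=\delta_1\cdots\delta_m\,g
\]
maps $(I^m,\partial I^m)$ to $(\mathcal D,\id)$. Define $\mu_N(f)=\mu_N(\gamma)$, with $\gamma$ given by \eqref{std}.

An isotopy of $f$ lifts to a path in $\mathcal D$, and two lifts of $f$ are joined by composing with translations. Such paths give homotopies of $\gamma$. So the condition $\mu(f)=0$ depends only on the isotopy class of $f$.

\section{Proof of Theorem 1}

Let $\mathcal S\subset\mathcal D$ be the subgroup preserving $\omega_0(\xi,\eta)=J\xi\cdot\eta$. If $f$ is symplectic, its cube of paths lies in $\mathcal S$. We show that $\mu_N(\gamma)=0$ for every cube $\gamma$ in $\mathcal S$ and all large even $N$.

First we cut the family at $s=0$. Since $\varphi_j$ is symplectic, $(\id+v_j)^*\omega_0=(\id-v_j)^*\omega_0$, that is,
\[
\omega_0(dv_j\,\xi,\eta)+\omega_0(\xi,dv_j\,\eta)=0.
\]
So the periodic map $Jv_j$ has symmetric derivative, and is the gradient of a linear function plus a periodic one. Now $E_{b,0}=x^+-Px^-=(1-P)z+(1+P)v(z)$, whence
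\[
F^\gamma_{b,0}(z)=J\,\frac{1-P}{1+P}\,z+Jv(z).
\]
The operator $(1-P)/(1+P)$ is skew and invertible, and it commutes with $J$. Its product with $J$ is therefore symmetric and invertible, and $F^\gamma_{b,0}$ is variational. Thus $F^\gamma$ is good over both $I^m\times[-1,0]$ and $I^m\times[0,1]$. Call the two invariants $\mu^-(\gamma)$ and $\mu^+(\gamma)$. By (c),
\[
\mu_N(\gamma)=\mu^-(\gamma)+\mu^+(\gamma).
\]

Next we compare the halves. The reversed cube $\gamma^*_b(t)=\gamma_b(1-t)\gamma_b(1)^{-1}$ has steps $\varphi_N^{-1},\dots,\varphi_1^{-1}$. Let $Rz=(z_N,\dots,z_1)$. The points $x^\pm$ for $\gamma^*$ at $Rz$ are the points $Rx^\mp$ for $\gamma$ at $z$. So if $E_{b,-s}(z)=(w_1,\dots,w_N)$, the map $E^*$ of the reversed cube satisfies
\[
E^*_{b,s}(Rz)=(-w_{N-1},\dots,-w_1,w_N)=-PR\,E_{b,-s}(z).
\]
From $RPR=P^{-1}$ we get $(1+P)^{-1}PR=R(1+P)^{-1}$, and therefore
\[
F^{\gamma^*}_{b,s}=-R\,F^\gamma_{b,-s}\,R^{-1}.
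\]
By (b), $\mu^+(\gamma)=\mu^-(\gamma^*)$.

Let $r$ be the reflection $b_2\mapsto1-b_2$ of $I^m$, and put $\gamma'_b=\gamma_{r(b)}$. The endpoint maps of $\gamma^*$ and $\gamma'$ are $b\mapsto G_b^{-1}$ and $b\mapsto G_{r(b)}$. Both represent $-[G]\in\pi_m\mathcal S$, so the two cubes are homotopic in $\mathcal S$ by Lemma \ref{paths}. Take $N$ large enough for this homotopy. The facet $s=0$ stays variational along it, so (a) and (b) give
\[
\mu^+(\gamma)=\mu^-(\gamma^*)=\mu^-(\gamma')=\mu^-(\gamma).
\]
Hence $\mu_N(\gamma)=2\mu^-(\gamma)=0$. \qed

\section{The $\hat a$-genus and the index of a family}

We recall some facts from \cite{ABS,LM}. The $\hat a$-genus of a closed spin manifold is the image of $1$ under the Gysin map in $KO$-theory to a point, and it vanishes on spin boundaries. Since $8$ divides $\dim W$, the exterior algebra is a graded tensor product $\Delta\hat\otimes\Delta'$ of real spinor modules, with the $c_j$ acting on $\Delta$ and the $\hat c_j$ on $\Delta'$. The map $\hat c(x)$ between the two halves of $\Delta'$ defines the Thom class $\beta$ of $W$. By Bott periodicity, multiplication by $\beta$ is an isomorphism
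\[
KO(B)\to KO_c(B\times W)=KO(B\times\overline W,B\times\partial\overline W).
\]
A family $F$ is a proper map $B\times W\to W$, so $F^*\beta$ lies in this group.

\begin{lemma}\label{index}
For a family $F$ over a closed manifold $B$, the index $\ind D_F^+\in KO(B)$ satisfies $(\ind D_F^+)\cdot\beta=F^*\beta$.
\end{lemma}

\begin{proof}
Let $V=V^+\oplus V^-$ be a graded Euclidean bundle over $B$. Consider potentials $\Phi_b(x)\colon V_b^+\to V_b^-$ satisfying (A) and (B), with boundary values now required to be invertible. Estimate \eqref{est} holds for the operator $\sum c_j\partial_j+\Phi+\Phi^*$ on $\Delta\hat\otimes V$, so its even part has an index in $KO(B)$.

Every smooth isomorphism $V^+\to V^-$ over $B\times\partial\overline W$ is the boundary value of a potential: extend it homogeneously of degree one and cut off near $0$. Potentials with close boundary values are joined by a segment of potentials. So the index depends only on the homotopy class of the boundary isomorphism. It is additive. It vanishes for $\Phi=2\br x\,\id$, since the square of the operator is then at least $4-2>0$.

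The index therefore defines a homomorphism $KO_c(B\times W)\to KO(B)$. By Lemma \ref{lin} with $A=\id$, it sends $y\cdot\beta$ to $y$, so it is the inverse of the Bott isomorphism. Apply it to the potential $\hat c(F)$, which represents $F^*\beta$.
\end{proof}

Now let $F$ be a good family over a box $B$ which is simple on all of $\partial B$. Assume that $F\colon B\times W\to W$ is smooth and transverse to $0$, and let $Z=F^{-1}(0)$. Being simple is an open condition in a family, so the projection $Z\to B$ is a diffeomorphism over a neighbourhood of $\partial B$. Round the corners within this neighbourhood and regard $B$ as a disc in $S^{m+1}$. Replacing $B$ by $Z$, glued in by the projection, gives a closed manifold $\widehat Z$.

\begin{proposition}\label{alpha}
If $Z$ is a disc and $\mu(F)=0$, then $\hat a(\widehat Z)=0$.
\end{proposition}

\begin{proof}
We first extend $F$ over $S^{m+1}$ by simple maps. For this we deform $F|_{\partial B}$ to a constant family through simple maps. Begin by translating the zeros to the origin. Then write $F_b(x)=A_b(x)x$, where $A_b(x)=\int_0^1dF_b(ux)\,du$, and for $\tau\in[0,1]$ put
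\[
F_b^\tau(x)=A_b(\rho x)x,\qquad \rho=\tau\bigl(1+(1-\tau^2)|x|^2\bigr)^{-1/2}.
\]
On the closed ball this is the rescaling $\overline{F^\tau_b}(y)=\overline{F_b}(\tau y)/\tau$. So the maps $F_b^\tau$ are simple and satisfy (B). Condition (A) follows from
\[
dF_b^\tau(x)=dF_b(\rho x)+\bigl(dF_b(\rho x)-A_b(\rho x)\bigr)x\otimes d\log\rho,
\qquad |x|\,|d\log\rho|\le1.
\]
We have $F_b^1=F_b$, while $F_b^0$ is the linear map $A_b(0)$.

Make $F$ constant along collar lines near $\partial B$, and insert these deformations in an outer collar, each stationary near its ends. Continue the zero set by the zero section over the remaining disc. This embeds $\widehat Z$ in $S^{m+1}\times W$, and its normal bundle has clutching function $b\mapsto A_b(0)$. Homotopy spheres are stably parallelizable \cite[Theorem 3.1]{KM}, and $\dim W>m+1$, so this bundle is trivial. The clutching function therefore extends smoothly over the remaining disc. We obtain a smooth family over $S^{m+1}$, still called $F$, which is simple outside $B$ and has transverse zero set $\widehat Z$.

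By Lemma \ref{loc}, for large $\lambda$ the map $b\mapsto D^+_{\lambda F_b}$ sends the complement of $B$ into $\mathcal E$. Its class in $\pi_{m+1}\mathcal F$ thus corresponds to $\mu(F)=0$ under \eqref{rel}. Hence $\ind D_F^+=1$ in $KO(S^{m+1})$.

On the other hand, $F^*\beta$ is the Thom class of the normal bundle of $\widehat Z$, extended by zero. So Lemma \ref{index} says that $\ind D_F^+=p_!(1)$, where $p\colon\widehat Z\to S^{m+1}$ is the projection. Applying the Gysin map of $q\colon S^{m+1}\to pt$ gives
\[
\hat a(\widehat Z)=q_!p_!(1)=q_!(1)=\hat a(S^{m+1})=0.\qedhere
\]
\end{proof}

\section{Proofs of Theorems 2 and 3}

\subsection*{Proof of Theorem 2}
After an isotopy that shrinks the disc, $f$ is supported in the ball of radius $\varepsilon$ about $(\frac12,\dots,\frac12)$, where $2^{m+1}\varepsilon<\frac18$. Let $\tilde f$ be the lift supported in the integer translates of this ball. The family $F^\gamma$ defining $\mu_N(f)$ is smooth, and we compute its zero set $Z$.

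The map $G_b$ is a composition of $2^m$ factors, each moving points by at most $2\varepsilon$. One factor is $g_b$. The others have the form $g_{b'}^{\pm1}$ with some coordinate of $b'$ zero, so they are the identity on $|x|<\frac12-\varepsilon$. It follows that $|G_b(x)-x|<\frac18$ everywhere, and that $G_b=g_b$ on $|x|\le\frac14$. All solutions of \eqref{main}, whether for $G_b$ or for $g_b$, satisfy $|x|<\frac18$. We may therefore replace $G_b$ by $g_b$. With $y=x+b$, equation \eqref{main} becomes
\[
b=\tfrac{1-s}2\,y+\tfrac{1+s}2\,\tilde f(y).
\]
This is a graph in the coordinates $(b,s,y)$, so it is cut out transversally. As a function of $y$, the right side maps each supporting ball into itself and is the identity elsewhere. Hence $b\in I^m$ exactly when $y\in I^m$.

Thus $Z$ is the box $I^m\times[-1,1]$ with coordinates $(y,s)$. On its boundary, the projection $(y,s)\mapsto(b,s)$ is $f$ on the facet $s=1$ and the identity elsewhere. So $\widehat Z=\Sigma_f$ up to orientation. If $\mu_N(f)=0$, Proposition \ref{alpha} gives $\hat a(\Sigma_f)=0$. \qed

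\subsection*{Proof of Theorem 3}
For every $k>0$ there is a homotopy sphere of dimension $8k+1$ with nonzero $\hat a$-genus. This is due to Milnor and Adams; see \cite[4.3]{Hi}. By Smale \cite{Sm}, such a sphere is a union of two discs, and the gluing map can be isotoped to the identity on a hemisphere. So it is $\Sigma_f$ for some $f$ supported in a disc of $\T^{8k}$.

Any $f$ supported in a disc is homotopic to the identity. If it is isotopic to a symplectomorphism, then $\mu(f)=0$ by Theorem \ref{t1} and isotopy invariance, and so $\hat a(\Sigma_f)=0$ by Theorem \ref{t2}. \qed

\begin{remark}
A compactly supported symplectomorphism $f$ of $(\R^{8k},\omega_0)$ can be rescaled into the torus, so it too satisfies $\hat a(\Sigma_f)=0$. Whether $f$ must be smoothly isotopic to the identity with compact support is asked in \cite{HT2}, and our argument does not decide this. For certain nonstandard symplectic forms the answer is negative \cite{CKS}.
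\end{remark}

\begin{thebibliography}{99}

\bibitem{AACK} M. Abouzaid, D. \'Alvarez-Gavela, S. Courte, T. Kragh, \emph{Normal invariant of nearby Lagrangians via twisted derivative}, arXiv:2505.12515.

\bibitem{AG} D. \'Alvarez-Gavela, \emph{Framed bordism of Lagrangian homotopy spheres via generating functions}, arXiv:2606.02409.

\bibitem{At} M. F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. \textbf{19} (1968), 113--140.

\bibitem{ABS} M. F. Atiyah, R. Bott, A. Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl. 1, 3--38.

\bibitem{AS} M. F. Atiyah, I. M. Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IHES \textbf{37} (1969), 5--26.

\bibitem{BG} C. Benson, C. Gordon, \emph{K\"ahler and symplectic structures on nilmanifolds}, Topology \textbf{27} (1988), 513--518.

\bibitem{BL} D. Burghelea, R. Lashof, \emph{The homotopy type of the space of diffeomorphisms I, II}, Trans. Amer. Math. Soc. \textbf{196} (1974), 1--36, 37--50.

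\bibitem{CKS} R. Casals, A. Keating, I. Smith, \emph{Symplectomorphisms of exotic discs}, arXiv:1703.05403.

\bibitem{Ch} M. Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris \textbf{298} (1984), 293--296.

\bibitem{CSS} D. Crowley, T. Schick, W. Steimle, \emph{The derivative map for diffeomorphism of disks: an example}, arXiv:2012.13634.

\bibitem{DWW} W. Dwyer, M. Weiss, B. Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.

\bibitem{HT} B. Hajduk, A. Tralle, \emph{Diffeomorphisms and almost complex structures on tori}, Ann. Global Anal. Geom. \textbf{28} (2005), 337--349. Numbering follows arXiv:math/0311412.

\bibitem{HT2} B. Hajduk, A. Tralle, \emph{Exotic smooth structures and symplectic forms on closed manifolds}, arXiv:math/0612586.

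\bibitem{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{KM} M. Kervaire, J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{Ku} N. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology \textbf{3} (1965), 19--30.

\bibitem{LM} H. B. Lawson, M.-L. Michelsohn, \emph{Spin Geometry}, Princeton Univ. Press, 1989.

\bibitem{Sm} S. Smale, \emph{Generalized Poincar\'e's conjecture in dimensions greater than four}, Ann. of Math. \textbf{74} (1961), 391--406.

\bibitem{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
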